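\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Smooth lattice polytopes are normal away from\\ a polylogarithmic boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest subset of a smooth lattice polytope that is symmetric about a given point. If the point has lattice distance at least $D\geq 1$ from every facet, we prove that each rank $k$ lattice projection of this set has volume at least $(c\sqrt D)^k$. The constant $c$ is absolute and the square root is optimal. As a corollary, Oda's normality conjecture and the generating form of Nill's conjecture hold at all points whose distance from the facets exceeds a polylogarithmic function of the dimension. No assumption is made on the edge lengths, the facet normals, or the number of facets. Both conjectures remain open in the boundary layer.
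\end{abstract}

\section{Introduction}

A lattice polytope $P$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis of the lattice $M$. Such polytopes correspond to ample line bundles on smooth projective toric varieties. Two long-standing conjectures predict that this condition at the vertices controls the lattice points throughout $P$.

The first goes back to Oda \cite{Oda}. It asserts that $P$ is \emph{normal}: each lattice point of $nP$ is a sum of $n$ lattice points of $P$. The second was posed by Ewald \cite{Ewald} for reflexive $P$ and extended by Nill (see \cite[Section 1]{CPS}). It asserts that if the origin is an interior point of $P$, then $P\cap -P$ contains a basis of $M$. We call the weaker assertion that the lattice points of $P\cap -P$ generate $M$ its \emph{generating form}.

Results on normality in arbitrary dimension $d$ come mostly in two kinds. Some ignore smoothness and ask that $P$ be large. The dilate $(d-1)P$ of any lattice polytope is normal \cite{EW}, as is any lattice polytope whose edges have length at least $4d(d+1)$ \cite{Gub}. Others restrict the shape of $P$, for example to a combinatorial product of simplices \cite{CLL}. Searches for counterexamples are described in \cite{Bruns,Leb}. Ewald's conjecture was checked by \O bro for $d\leq 7$ and proved in \cite{CPS} for deeply monotone polytopes. The same paper proves Nill's conjecture for polygons and in some further cases.

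Both conjectures concern the \emph{Macbeath region}
\[ B_x=(P-x)\cap(x-P) \]
of a point $x\in P$. Nill's conjecture is about the lattice points of $B_0$, and the decompositions of a lattice point $u\in 2P$ correspond to the lattice points of $u/2+B_{u/2}$. In this article we estimate the size of $B_x$ in terms of the \emph{depth} of $x$, which is its least lattice distance to a facet.

\subsection{Statement of results}

Throughout, $P$ is a smooth lattice polytope of dimension $d$. The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line. A \emph{lattice projection of rank $k$} is a surjection $\pi\colon M\to\ZZ^k$ with $k\geq 1$, extended linearly.

\begin{mainthm}[Restatement of Theorem \ref{thm:volume}]\label{main:volume}
If $x\in P$ has depth at least $D>0$, then every lattice projection $\pi$ of rank $k$ satisfies
\[ \vol(\pi B_x)^{1/k}\geq c\min(D,\sqrt D). \]
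\end{mainthm}

The dimension does not appear in this bound, and Example \ref{ex:sharp} shows that $\sqrt D$ cannot be improved.

Following Kannan and Lov\'asz \cite{KL}, volumes of lattice projections determine the covering radius $\mu$ up to the \emph{subspace flatness constant} $\Lambda(d)$. Reis and Rothvoss \cite{RR} proved $\Lambda(d)=O(\log^3 2d)$, and Letwin, Reis, and Rothvoss \cite{LRR} improved this to $O(\log^{3/2}2d)$. The conjectured order $\log 2d$ is the subject of the recent preprint \cite{Flat}. We state our results in terms of $\Lambda(d)$ so that any of these bounds can be substituted.

\begin{mainthm}[Restatement of Theorem \ref{thm:covering} and Proposition \ref{prop:tree}]\label{main:covering}
If $x\in P$ has depth at least $D\geq 1$, then
\[ \mu(B_x)\leq C\Lambda(d)/\sqrt D. \]
For infinitely many $d$ there is a smooth reflexive polytope with $\mu(B_0)\geq c\log d/\log\log d$.
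\end{mainthm}

Because the bound decays with $D$, it yields exact statements about the undilated polytope.

\begin{maincor}[Restatement of Corollaries \ref{cor:oda} and \ref{cor:nill}]\label{main:oda}
There is an integer $D(d)\leq C\Lambda(d)^2$ with the following properties.
\begin{enumerate}
\item Let $u\in nP$ be a lattice point. Suppose that each facet of $P$ either contains $u/n$ or has lattice distance at least $D(d)$ from it. Then $u$ is a sum of $n$ lattice points of $P$.
\item If the origin has depth at least $D(d)$, then the lattice points of $P\cap -P$ generate $M$.
\end{enumerate}
\end{maincor}

Thus $D(d)=O(\log^3 2d)$ by \cite{LRR}, and a logarithmic bound on $\Lambda(d)$ gives $D(d)=O(\log^2 2d)$.

\begin{rem}\label{rem:singular}
Smoothness is essential in Theorems \ref{main:volume} and \ref{main:covering}. For a positive integer $D$, the origin has depth $D$ in the lattice simplex $D\conv(e_1,\ldots,e_d,-e_1-\cdots-e_d)$, whose volume is $D^d(d+1)/d!$. For this simplex $\vol(B_0)^{1/d}\leq CD/d$, and hence $\mu(B_0)\geq cd/D$.
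\end{rem}

\begin{rem}
We do not settle either conjecture in full. Corollary \ref{main:oda} says nothing about points at a small positive distance from a facet, and it produces a generating set rather than a basis. By the second part of Theorem \ref{main:covering}, the remaining points cannot all be handled by a bound on $\mu(B_x)$.
\end{rem}

\subsection{Outline}

Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:volume} proves Theorem \ref{main:volume} by counting the domains of linearity of the support function of $P$ on a random affine subspace. The applications are in Section \ref{sec:applications}, and the examples limiting possible improvements are in Section \ref{sec:examples}. Appendix \ref{app:count} contains a lattice point estimate that is independent of the rest of the paper.

\section{Background}\label{sec:background}

\subsection{Notation for smooth polytopes}

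Let $N$ be the lattice dual to $M$. We write
\[ P=\{y\in M_\RR : \ell_\nu(y)\geq 0 \text{ for all }\nu\},\qquad \ell_\nu(y)=\langle\nu,y\rangle+b_\nu, \]
where $\nu\in N$ runs over the primitive inward facet normals. The depth of $x$ is $\min_\nu\ell_\nu(x)$, and
\[ B_x=\{y : |\langle\nu,y\rangle|\leq\ell_\nu(x)\text{ for all }\nu\}. \]

At a vertex $p$, the facet normals $\nu_{p,1},\ldots,\nu_{p,d}$ form a basis of $N$ and span the normal cone $\sigma_p$. The dual basis $e_{p,1},\ldots,e_{p,d}\in M$ consists of the primitive edge vectors. Every face of $P$ is smooth with respect to the lattice in its affine span, and the lattice distances to its facets are restrictions of the functions $\ell_\nu$.

\subsection{Convex bodies and lattices}

By a \emph{body} we mean a compact convex set with nonempty interior that is symmetric about the origin. A body $A$ has support function $h_A$ and polar $A^\circ=\{h_A\leq 1\}$. Volumes are normalized so that the ambient lattice has covolume one.

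We use two standard facts about a body $A\subset\RR^k$, both found in \cite{AGM}. The inequalities of Bourgain--Milman and Blaschke--Santal\'o give
\begin{equation}\label{eq:mahler}
(c/k)^k\leq\vol(A)\vol(A^\circ)\leq (C/k)^k.
\end{equation}
Milman's theorem provides an \emph{$M$-ellipsoid} for $A$. This is an ellipsoid $E$ with $\vol E=\vol A$ such that $A$ is covered by $C^k$ translates of $E$.

The covering radius of a body $B\subset M_\RR$ is $\mu(B)=\min\{r : M+rB=M_\RR\}$. We define $\Lambda(d)$ to be the least constant for which
\begin{equation}\label{eq:KL}
\mu(B)\leq\Lambda(d)\,\sup_\pi\,\vol(\pi B)^{-1/\operatorname{rank}\pi}
\end{equation}
holds for all bodies and lattices of dimension at most $d$, with $\pi$ running over the lattice projections. The bounds on $\Lambda(d)$ in the introduction are bounds on this constant.

A Euclidean lattice is \emph{stable} if it has covolume one and each of its sublattices has covolume at least one. Every Euclidean lattice $\Gamma$ has a \emph{canonical filtration} $0=\Gamma_0\subset\cdots\subset\Gamma_s=\Gamma$ by primitive sublattices. Each quotient $\Gamma_i/\Gamma_{i-1}$, realized by orthogonal projection, is a stable lattice scaled by a factor $r_i$, and $r_1<\cdots<r_s$; see \cite[Section 2.2]{RR}.

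Regev and Stephens-Davidowitz \cite[Section 6]{RS} bounded the covering radius of a stable lattice of rank $n$ by $C\sqrt n$ times the largest isotropic constant in dimension at most $n$. Klartag and Lehec \cite{KLe} proved that isotropic constants are uniformly bounded. Together these give the following.

\begin{thm}[\cite{RS,KLe}]\label{thm:stable}
The Voronoi cell of a stable lattice of rank $n$ lies in the Euclidean ball of radius $C\sqrt n$.
\end{thm}

\section{Volumes of projections}\label{sec:volume}

We fix a point $x$ of depth at least $D>0$ and write $B=B_x$.

The plan is as follows. If a projection of $B$ is small, then the support function of $P$ is nearly affine on a large piece of some affine subspace. Its slopes on that piece lie close together and differ by integer vectors, so it has few domains of linearity there. Smoothness and depth force a typical domain to be small. Comparing the two estimates bounds the projection from below.

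\subsection{A measure on the normal fan}

Consider the support function
\[ g(z)=\max_{y\in P}\,\langle z,x-y\rangle,\qquad z\in N_\RR. \]
It is sublinear and positive away from the origin. On the cone $\sigma_p$ it is given by
\begin{equation}\label{eq:g}
g(z)=\langle z,x-p\rangle=\sum_{i=1}^d\ell_{\nu_{p,i}}(x)\,\langle z,e_{p,i}\rangle .
\end{equation}

We give $N_\RR$ the probability density $f=e^{-g}/\int e^{-g}$, and we write $\PP$ and $\EE$ for probability and expectation with respect to it. This measure is classical: the masses of the cones $\sigma_p$ are the Wachspress coordinates of $x$ \cite{Warren}. By \eqref{eq:g}, conditionally on $z\in\sigma_p$ the $d$ summands $\ell_{\nu_{p,i}}(x)\langle z,e_{p,i}\rangle$ are independent exponential variables of mean one.

We measure the failure of $g$ to be affine by
\[ \Delta(z,w)=g(z+w)+g(z-w)-2g(z). \]
As a function of $w$ this is nonnegative, even, and convex, and it vanishes at $0$. The next lemma connects it to the Macbeath region.

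\begin{lem}\label{lem:second}
For every $w\in N_\RR$ we have $\EE\, e^{-\Delta(z,w)/2}\geq e^{-h_B(w)}$.
\end{lem}

\begin{proof}
The sets $x-P$ and $P-x$ have support functions $g(z)$ and $g(-z)$, and both contain $0$ in their interiors. The support function of their intersection is therefore the infimal convolution
\[ h_B(w)=\inf\{g(a)+g(b) : a-b=w\}. \]
Given such $a$ and $b$, we translate the variable of integration by $a+b$ and use sublinearity:
\[
\int e^{-\frac12(g(z+w)+g(z-w))}\,dz=\int e^{-\frac12(g(z+2a)+g(z+2b))}\,dz\geq e^{-g(a)-g(b)}\int e^{-g(z)}\,dz .
\]
After division by $\int e^{-g}$, the left side is $\EE\, e^{-\Delta(z,w)/2}$.
\end{proof}

\subsection{Counting domains of linearity}

\begin{prop}\label{prop:cells}
Let $\pi$ be a lattice projection of rank $k$, and let $A=\pi B$. There is a body $K\subset\RR^k$ such that
\[ A\subset K,\qquad \vol K\leq C^k\vol A,\qquad |K\cap\ZZ^k|\cdot\vol A\geq (cD)^k. \]
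\end{prop}

\begin{proof}
We regard $\RR^k$ as a subspace of $N_\RR$ through the dual of $\pi$. Then $\langle w,y\rangle=\langle w,\pi y\rangle$ and $h_B(w)=h_A(w)$ for $w\in\RR^k$. Put $T=kA^\circ$. By \eqref{eq:mahler},
\begin{equation}\label{eq:T}
\vol T\geq c^k/\vol A .
\end{equation}
We will repeatedly use the inequality $e^{-jk}-e^{-(j+1)k}\geq e^{-(j+1)k}$.

\medskip\noindent\emph{Step 1: a large set on which $g$ is nearly affine.}
For $z\in N_\RR$, define the body
\[ S_z=\{w\in T : \Delta(z,w)\leq 4k\}. \]
If $w\in T$, then $h_B(w)\leq k$, and Lemma \ref{lem:second} gives
\[ e^{-k}\leq\PP(w\in S_z)+e^{-2k}. \]
Integrating over $T$, we obtain $\EE\vol S_z\geq e^{-2k}\vol T$. Call $z$ \emph{flat} if $\vol S_z\geq e^{-3k}\vol T$. Since $S_z\subset T$,
\begin{equation}\label{eq:flat}
\PP(z\text{ is flat})\geq e^{-3k}.
\end{equation}

Now let
\[ S'_z=\{w\in\tfrac12S_z : g(z+w)\leq g(z)+k\}. \]
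By convexity, $\Delta(z,w)\leq 2k$ on $\frac12S_z$. So for each $w\in\frac12S_z$, at least one of $w$ and $-w$ lies in $S'_z$. For flat $z$ it follows that
\begin{equation}\label{eq:Sprime}
\vol S'_z\geq 2^{-k-1}\vol S_z\geq e^{-5k}\vol T.
\end{equation}

\medskip\noindent\emph{Step 2: discarding points with large coordinates.}
For each vertex $p$, choose a set $I_p$ of $k$ indices such that the vectors $\pi e_{p,i}$ with $i\in I_p$ are linearly independent. Let
\[ \Omega=\bigcup_p\Big\{z\in\sigma_p : \sum_{i\in I_p}\langle z,e_{p,i}\rangle>24k/D\Big\}. \]
Every $\ell_\nu(x)$ is at least $D$. Conditioning on the cone, we see that $\PP(\Omega)$ is at most the probability that a sum $X$ of $k$ independent exponential variables of mean one exceeds $24k$. As $\EE e^{X/2}=2^k$, we get
\[ \PP(\Omega)\leq 2^ke^{-12k}\leq e^{-11k}. \]

Put $\beta(z)=\vol\{w\in S'_z : z+w\in\Omega\}$. For $w\in S'_z$ we have $f(z)\leq e^kf(z+w)$. Therefore
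\[
\EE\beta\leq e^k\int_T\int_{N_\RR} f(z+w)\mathbf 1_\Omega(z+w)\,dz\,dw\leq e^{-10k}\vol T .
\]
By Markov's inequality, $\PP(\beta>e^{-6k}\vol T)\leq e^{-4k}$, which is smaller than the bound in \eqref{eq:flat}. Hence the flat points with $\beta\leq e^{-6k}\vol T$ form a set of positive measure.

We fix a point $z$ in this set such that $\langle z,p-p'\rangle\neq 0$ for all pairs of distinct vertices $p,p'$. By \eqref{eq:Sprime}, the set $G=\{w\in S'_z : z+w\notin\Omega\}$ satisfies
\begin{equation}\label{eq:G}
\vol G\geq e^{-6k}\vol T.
\end{equation}

\medskip\noindent\emph{Step 3: each domain of linearity is small.}
The sets $G_p=\{w\in G : z+w\in\sigma_p\}$ cover $G$. The affine map
\[ w\longmapsto\big(\langle z,e_{p,i}\rangle+\langle w,\pi e_{p,i}\rangle\big)_{i\in I_p} \]
sends $G_p$ into the simplex $\{\theta\in\RR^k_{\geq 0} : \sum\theta_i\leq 24k/D\}$. Because $P$ is smooth, the vectors $\pi e_{p,i}$ are integral, so the determinant of this map is a nonzero integer. Thus
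\begin{equation}\label{eq:Gp}
\vol G_p\leq\frac{(24k/D)^k}{k!}\leq(24e/D)^k.
\end{equation}

\medskip\noindent\emph{Step 4: there are few domains of linearity.}
Define $K=8kS_z^\circ$. Since $S_z\subset T$, we have $K\supset 8A$. Since $z$ is flat, \eqref{eq:mahler} and \eqref{eq:T} give
\[ \vol K\leq C^k/\vol S_z\leq C^k\vol A. \]
We claim that at most $|K\cap\ZZ^k|$ of the sets $G_p$ are nonempty.

Let $p_0$ be the vertex with $z\in\sigma_{p_0}$, and consider the convex function on $\RR^k$ given by
\[
\psi(w)=g(z+w)-\langle z+w,x-p_0\rangle=\max_p\big(\langle z,p_0-p\rangle+\langle w,\pi(p_0-p)\rangle\big).
\]
We have $\psi\geq 0$ and $\psi(w)+\psi(-w)=\Delta(z,w)$. Hence $0\leq\psi\leq 4k$ on $S_z$.

Suppose that $w\in G_p$. Then $p$ attains the maximum defining $\psi(w)$, so $\pi(p_0-p)$ is a subgradient of $\psi$ at $w$. For every $w'\in\frac12S_z$ we have $w+w'\in S_z$, and therefore
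\[ \langle w',\pi(p_0-p)\rangle\leq\psi(w+w')-\psi(w)\leq 4k. \]
As the vertices are lattice points, this shows that $\pi(p_0-p)\in K\cap\ZZ^k$.

If two distinct vertices have the same image under $\pi$, then by the choice of $z$ their affine functions differ by a nonzero constant. The smaller one never attains the maximum. So $p\mapsto\pi(p_0-p)$ is injective on the vertices with $G_p\neq\emptyset$, which proves the claim.

Combining the claim with \eqref{eq:T}, \eqref{eq:G}, and \eqref{eq:Gp}, we obtain
\[ c^k/\vol A\leq\vol G\leq|K\cap\ZZ^k|\,(24e/D)^k, \]
as required.
\end{proof}

\subsection{The volume bound}

A body of small volume can contain many lattice points if they concentrate in a subspace. We exclude this by applying Proposition \ref{prop:cells} to the smallest projection.

\begin{thm}\label{thm:volume}
Every lattice projection $\pi$ of rank $k$ satisfies $\vol(\pi B)^{1/k}\geq c\min(D,\sqrt D)$.
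\end{thm}

\begin{proof}
Let $v$ be the infimum of $\vol(\pi B)^{1/k}$ over the lattice projections of all ranks. This infimum is attained. Indeed, after fixing a Euclidean structure, $B$ contains a ball, so $\vol(\pi B)$ is at least a fixed positive multiple of the covolume of $\pi^*\ZZ^k\subset N$. Only finitely many sublattices of $N$ have covolume below a given bound.

Let $\pi$ be a minimizer, let $k$ be its rank, and put $A=\pi B$. Then $\vol A=v^k$, and every rank $j$ lattice projection of $A$ has volume at least $v^j$. Lemma \ref{lem:count} therefore applies to the body $K$ of Proposition \ref{prop:cells} and gives
\[ |K\cap\ZZ^k|\leq C^k\max(1,v)^k. \]
The proposition now yields $v\max(1,v)\geq cD$. If $v\leq 1$ this says $v\geq cD$, and otherwise it says $v^2\geq cD$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Covering and normality}

\begin{thm}\label{thm:covering}
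If $x\in P$ has depth at least $D\geq 1$, then $\mu(B_x)\leq C\Lambda(d)/\sqrt D$.
\end{thm}

\begin{proof}
Substitute Theorem \ref{thm:volume} into \eqref{eq:KL}.
\end{proof}

We may therefore fix a positive integer $D(d)\leq C\Lambda(d)^2$ with the following property: in a smooth lattice polytope of dimension at most $d$, every point $x$ of depth at least $D(d)$ has $\mu(B_x)\leq\frac12$. The passage from coverings to normality is familiar from \cite{Payne,Gub}. Here it takes the following form.

\begin{cor}\label{cor:oda}
Let $n\geq 1$ and $u\in nP\cap M$. Suppose that each $\ell_\nu(u/n)$ is either $0$ or at least $D(d)$. Then $u$ is a sum of $n$ points of $P\cap M$.
\end{cor}

\begin{proof}
Put $x=u/n$. We replace $P$ by the face containing $x$ in its relative interior, and translate a vertex of that face to the origin. The case where the face is a point is trivial. Otherwise $x$ now has depth at least $D(d)$, so $\mu(B_x)\leq\frac12$.

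Choose lattice points $s_j\in jx+\frac12B_x$ for $0\leq j\leq n$, taking $s_0=0$ and $s_n=u$. Each difference $s_j-s_{j-1}$ lies in $x+B_x\subset P$, and these differences sum to $u$.
\end{proof}

Let $(X,\mathcal L)$ be the polarized toric variety of $P$. Corollary \ref{cor:oda} implies that the image of
\[ \operatorname{Sym}^nH^0(X,\mathcal L)\longrightarrow H^0(X,\mathcal L^{n}) \]
contains every section vanishing to order at least $nD(d)$ along the toric boundary. Since the boundary is an anticanonical divisor, these sections form the section ring of the adjoint bundle $\mathcal L\otimes\omega_X^{D(d)}$. That ring is thus contained in the subalgebra generated by $H^0(X,\mathcal L)$.

\subsection{Symmetric lattice points}

\begin{cor}\label{cor:nill}
Suppose that the origin has depth at least $D\geq 1$ in $P$. Then $M$ is generated by the lattice points of
\[ \frac{C\Lambda(d)}{\sqrt D}\,(P\cap -P). \]
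If $D\geq D(d)$, then $M$ is generated by the lattice points of $P\cap -P$.
\end{cor}

\begin{proof}
Let $r=\mu(B_0)$, and let $M'$ be the subgroup generated by $M\cap 2rB_0$. The closed sets $M'+rB_0$ and $(M\setminus M')+rB_0$ are disjoint and cover $M_\RR$. By connectedness, $M'=M$. Both statements now follow from Theorem \ref{thm:covering} and the choice of $D(d)$.
\end{proof}

The next consequence uses only Theorem \ref{thm:volume}, so it involves no logarithm.

\begin{cor}
If the origin has depth at least $D\geq 1$ in $P$, then the volume of $P\cap -P$ and its number of lattice points are both at least $(c\sqrt D)^d$. In particular, if $\mathcal L\otimes\omega_X$ has a nonzero section, then $\mathcal L$ has degree at least $(cd)^d$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:volume} with $k=d$, and use van der Corput's inequality $|B\cap M|\geq 2^{-d}\vol B$. A nonzero section of $\mathcal L\otimes\omega_X$ gives an interior lattice point of $P$, and the degree of $\mathcal L$ is $d!\vol P$.
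\end{proof}

For singular $X$ the degree can be as small as $d+1$, by Remark \ref{rem:singular}.

\section{Examples}\label{sec:examples}

\subsection{The dependence on the depth}

For $D\leq\frac12$, the point $(D,\ldots,D)$ of the unit cube shows that Theorem \ref{thm:volume} is sharp up to the constant. The following polytopes do the same for large $D$.

\begin{ex}\label{ex:sharp}
For $y\in\RR^k$ and $S\subset\{1,\ldots,k\}$, write $y(S)=\sum_{i\in S}y_i$. Let $P$ be the set of $(y,t)\in\RR^k\times\RR$ satisfying
\[ t\geq y(S)+\binom{|S|}2\ \text{ for all }S,\qquad y_i\geq-3k^2\ \text{ for all }i,\qquad t\leq 3k^2. \]

We check that $P$ is smooth. At any point of $P$, the sets $S$ giving equality form a chain. Otherwise the inequality for the union or the intersection of two incomparable such sets would fail. Let $I$ be the set of indices with $y_i=-3k^2$. The members of the chain avoid $I$, since deleting an element of $I$ from $S$ increases the right side. Moreover, the empty set is not in the chain when $t=3k^2$.

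A vertex requires at least $k+1$ equalities. So at a vertex the chain is a complete flag in the complement of $I$, except that the empty set may be replaced by the equation $t=3k^2$. In either case the normals form a lattice basis. Hence $P$ is a smooth lattice polytope.

The point $x=(0,2k^2)$ has depth $D=k^2$. On $B_x$ we have $|t-y(S)|\leq 2k^2$ for all $S$. Taking for $S$ the positive and then the negative support of $y$ gives $\|y\|_1\leq 4k^2$. For the projection $\pi(y,t)=y$, it follows that
\[ \vol(\pi B_x)^{1/k}\leq\frac{8k^2}{(k!)^{1/k}}\leq 8e\sqrt D. \]
\end{ex}

\subsection{The dependence on the dimension}

For a reflexive polytope, $B_0$ is the diagonal splitting polytope introduced by Payne \cite{Payne}. We show that its covering radius is unbounded among smooth reflexive polytopes.

\begin{prop}\label{prop:tree}
Let $n\geq 5$ with $n\equiv 1\pmod 4$. There is a smooth reflexive polytope of dimension $n^n-1$ with $\mu(B_0)\geq n/8$.
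\end{prop}

\begin{proof}
Take the complete rooted tree of height $n$ in which every internal node has $n$ children. We call the set of children of a node its \emph{family}. Let $M$ be the lattice of integer functions $y$ on the nodes that vanish at the root and satisfy
\[ \sum_{b\text{ a child of }a}y_b=(n-1)y_a \]
at each internal node $a$. Its rank is $n^n-1$. Let $P\subset M_\RR$ be the polytope defined by $y_b\geq -1$ for all nodes $b$ other than the root.

On $P$, the sum of $y_b+1$ over the family of $a$ equals $(n-1)(y_a+1)+1$, which is positive. So at most $n-1$ inequalities are tight in each family, and at a vertex exactly $n-1$ are. The corresponding coordinates form a basis of $N$, because the remaining coordinate in each family is recovered from them by integral formulas, working down from the root. Hence $P$ is smooth and reflexive, and $B_0=\{y : |y_b|\leq 1\text{ for all }b\}$.

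Construct $m\in M$ from the root down. In each family, take $(n-1)/2$ entries equal to $1$ and $(n-1)/2$ entries equal to $0$. The remaining entry is determined, and it is even because $n\equiv 1\pmod 4$.

Let $y\in m/2+M$. In each family, at least $(n-1)/2$ entries of $y$ differ from the largest entry by an odd multiple of $\frac12$. The largest entry therefore exceeds the mean by at least $(n-1)/(4n)\geq\frac15$. Thus every internal node $a$ has a child $b$ with
\[ y_b\geq(1-1/n)\,y_a+\tfrac15. \]
Following such children from the root, we reach a leaf $b$ with
\[ y_b\geq\frac n5\big(1-(1-1/n)^n\big)\geq\frac n8. \]
So the coset $m/2+M$ misses $rB_0$ for every $r<n/8$.
\end{proof}

\appendix
\section{Lattice points in a body with no small projection}\label{app:count}

The following estimate is an application of the reverse Minkowski theory of \cite{RS}. We include the proof because we need it with an absolute constant.

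\begin{lem}\label{lem:count}
Let $A\subset\RR^k$ be a body of volume $v^k$. Suppose that every rank $j$ lattice projection of $A$ has volume at least $v^j$. Then every body $K\supset A$ satisfies
\[ |K\cap\ZZ^k|\leq C^k\,\frac{\vol K}{\vol A}\,\max(1,v)^k. \]
\end{lem}

\begin{proof}
A maximal packing by translates of $A/2$ centered in $K$ shows that $K$ is covered by at most $3^k\vol K/\vol A$ translates of $A$. Let $E$ be an $M$-ellipsoid for $A$. It suffices to show that each translate of $E$ contains at most $C^k\max(1,v)^k$ lattice points.

Choose a Euclidean structure on $\RR^k$, with the same volume form, in which $E$ is a ball. Its radius satisfies $R\leq Cv\sqrt k$. Let $r_1<\cdots<r_s$ be the scales in the canonical filtration of $\ZZ^k$, and let $k_i$ be the ranks of the quotients. Then $\prod_ir_i^{k_i}=1$.

We first show that
\begin{equation}\label{eq:scales}
\prod_i\max(1,1/r_i)^{k_i}=\prod_{r_i>1}r_i^{k_i}\leq C^k.
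\end{equation}
Put $j=\sum_{r_i>1}k_i$; we may assume $j\geq 1$. Let $\pi'$ be the quotient by the member of the filtration of corank $j$, and let $\kappa_j$ be the volume of the unit ball in $\RR^j$. Then
\[ v^j\leq\vol(\pi'A)\leq C^k\vol(\pi'E)=C^k\kappa_jR^j\prod_{r_i>1}r_i^{-k_i}. \]
Since $\kappa_jR^j\leq(Cv)^j(k/j)^{j/2}\leq C^kv^j$, this proves \eqref{eq:scales}.

Next let $\Gamma$ be a stable lattice of rank $n$ with Voronoi cell $V$, and let $t\geq 1$. By Theorem \ref{thm:stable}, we have $|y+\eta|^2\leq 2|y|^2+Cn$ for all $\eta\in V$. As $V$ has volume one, every vector $b$ in the span of $\Gamma$ satisfies
\[
\sum_{y\in\Gamma+b}e^{-|y|^2/t^2}\leq C^n\sum_{y\in\Gamma+b}\int_Ve^{-|y+\eta|^2/(2t^2)}\,d\eta=C^n(2\pi t^2)^{n/2}.
\]
The left side increases with $t$, so it is at most $C^n\max(1,t)^n$ for every $t>0$.

This bound is uniform in $b$, so we can apply it successively to the quotients in the canonical filtration. Together with \eqref{eq:scales}, it gives
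\[
\sum_{y\in\ZZ^k+b}e^{-|y|^2/v^2}\leq C^k\prod_i\max(1,v/r_i)^{k_i}\leq C^k\max(1,v)^k
\]
for every $b\in\RR^k$. Each $y$ with $|y|\leq R$ contributes at least $e^{-Ck}$ to this sum. This gives the required bound for every translate of $E$.
\end{proof}

\end{document}
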